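\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\Acal}{{\mathcal A}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\veps}{\varepsilon}

\title[Sets with no solution to $x+y=3z$]{Maximal sets with no solution to $x+y=3z$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of real numbers is 3-sum-free if the equation $x+y=3z$ cannot be solved in it. Confirming a
conjecture of Chung and Goldwasser, Plagne and de Roton showed that a measurable 3-sum-free subset of
$[0,1]$ has measure at most $77/177$, and they found all the cases of equality. We give a short proof
of both results. It quotes no theorem on sumsets and uses only the basic properties of Lebesgue measure.
\end{abstract}

\maketitle

\section{Introduction}

Given a positive integer $k$, one calls a set of real numbers {\em $k$-sum-free} if $x+y\neq kz$ for all
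$x,y,z$ in the set, distinct or not. We leave aside the value $k=2$, which belongs to the theory of
arithmetic progressions, and ask how large such a set can be.

Among the subsets of $\{1,\dots,n\}$, the odd numbers are of maximal size for $k=1$ and, as Chung and
Goldwasser \cite{CG2} showed for $n\neq4$, for $k=3$ as well. For $k\geq4$ the best sets are close to a union of
three intervals. This was proved by Baltz, Hegarty, Knape, Larsson and Schoen \cite{BHKLS}, after Chung
and Goldwasser \cite{CG} had solved the corresponding problem for the Lebesgue measure $\mu$ on $[0,1]$.

The continuous problem is harder for $k=3$, since an upper bound must rule out any imitation of the odd
numbers. The candidate put forward in \cite{CG} was
$$
\Acal_0=\left(\frac{8}{177},\frac{12}{177}\right)\cup\left(\frac{28}{177},\frac{42}{177}\right)
\cup\left(\frac{118}{177},1\right),
$$
of measure $77/177$. There are eight ways of adding to $\Acal_0$ one end-point of each of its three
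intervals. The choice $8/177$, $42/177$, $118/177$ creates a solution. The other seven give 3-sum-free sets,
which we call $\Acal_1,\dots,\Acal_7$. Matolcsi and Ruzsa \cite{MR} obtained the upper bound $28/57$, the
first below $1/2$, and Plagne and de Roton \cite{PR} then settled the question with the next two theorems.
(On $[-1,1]$ the question is still open, see \cite{HO}.)

\begin{thm}[Plagne--de Roton]
\label{main}
Every measurable 3-sum-free set $A\subset[0,1]$ satisfies
$$
\mu(A)\leq\frac{77}{177}.
$$
\end{thm}

\begin{thm}[Plagne--de Roton]
\label{inverse}
If equality holds in Theorem \ref{main}, then $A$ is contained in one of the sets $\Acal_1,\dots,\Acal_7$.
\end{thm}

Our purpose is to prove these theorems more simply. From \cite{PR}, the only earlier proof we know of, we
keep the general plan: when $\sup A=1$ and $\inf A=a$, show that
\begin{equation}
\label{goal}
\mu\left(A\cap\left[\frac29+\frac a3,1\right]\right)\leq\frac13,
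\end{equation}
and then start again at a smaller scale. The cutting point $2/9+a/3$, and the idea of comparing the
elements above it with the holes of $A$ in $[2/3,1]$, are already in \cite{MR}; an inequality of the same kind is
used for $k\geq4$ in \cite{BHKLS}. In \cite{PR}, inequality \eqref{goal} is derived from a sumset theorem
of Ruzsa \cite{Ruz}. The derivation has two cases and needs $A$ to be dense enough in $[2/3,1]$. A separate
argument is required when this condition fails at the second scale, and the inverse theorem calls for an
analysis of equality in \eqref{goal}.

The new point here is to choose the scale at which \eqref{goal} is applied. We work at a point $t$ where
$\mu(A\cap[0,t])-3t/7$ reaches a running maximum. Seen from such a point, the set has density at least
$3/7$ in the sense of Schnirelmann, and under this hypothesis \eqref{goal} comes down to the identity
$\frac13+\frac12+\frac16=1$. A suitable point is available at every scale, so the iteration has no
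exceptional case. Ruzsa's theorem is not needed, nor is any study of equality in \eqref{goal}.

\section{Notations and prerequisites}

We write $X+Y$ and $X-Y$ for the sum set and the difference set of $X,Y\subset\R$, and $c\cdot X$ for
$\{cx: x\in X\}$. Subsets and dilates of a 3-sum-free set $A$ are 3-sum-free. The definition will be
used in the form
\begin{equation}
\label{free}
(3\cdot A-A)\cap A=\emptyset .
\end{equation}
In particular $0\notin A$.

Our only additive tool is the lemma below. It is a version of the continuous $(\alpha+\beta)$-theorem,
Macbeath's analogue \cite{Mac} of Mann's theorem \cite{Mann}, and we do not claim it as new. The use of
alternating blocks goes back, as far as we recall, to Besicovitch \cite{Bes}. For compact sets the proof
takes a few lines.

\begin{lem}
\label{blocks}
Let $X$ and $Y$ be disjoint compact subsets of $[w,1]$ with $w\in X$ and $1\in Y$. Let $0\leq\lambda\leq1$ and
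let $B$ be a measurable set, disjoint from $1+X-Y$, such that $\mu(B\cap[t,1])\geq\lambda(1-t)$ for all
$t\in[w,1]$. Then
$$
\mu(X)+\mu(Y)\leq(1-\lambda)(1-w).
$$
\end{lem}

\begin{proof}
The distance between $X$ and $Y$ is positive, so they alternate only finitely many times. Thus $X\cup Y$
splits, from left to right, into non-empty compact blocks $X_1,Y_1,\dots,X_n,Y_n$ with $X_i\subset X$ and
$Y_i\subset Y$. Put $x_i=\min X_i$, $y_i=\min Y_i$ and $\ell_i=\max Y_i-x_i$. The sets
$$
1+x_i-Y_i\subset[1-\ell_i,\,1+x_i-y_i]\quad\text{and}\quad 1+X_i-y_i\subset[1+x_i-y_i,\,1]
$$
have at most one common point, and both avoid $B$. As $1-\ell_i\geq w$, it follows that
$$
\mu(X_i)+\mu(Y_i)\leq\mu([1-\ell_i,1]\setminus B)\leq(1-\lambda)\ell_i .
$$
The intervals $[x_i,\max Y_i]$ are disjoint, so $\sum\ell_i\leq1-w$. Summing over $i$ gives the result.
\end{proof}

\section{Two central lemmas}

We first prove \eqref{goal} under a density hypothesis.

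\begin{lem}
\label{top}
Let $A\subset[0,1]$ be a compact 3-sum-free set containing $1$, and let $a=\min A$. If
$$
\mu(A\cap[t,1])\geq\frac37(1-t)\quad\text{for all }t\in[a,1],
$$
then $\mu(A\cap[2/9+a/3,1])\leq1/3$.
\end{lem}

\begin{proof}
Let $H=[2/3,1]\setminus A$ and $h=\mu(H)$. Since $\mu(A\cap[2/3,1])=1/3-h$, it is enough to show that
the three sets
$$
L=A\cap\left[\frac29+\frac a3,\frac13\right],\quad P=A\cap\left[\frac13,\frac12\right],\quad
Q=A\cap\left[\frac12,\frac23\right]
$$
(which may be empty) have measures at most $h/3$, $h/2$ and $h/6$ respectively.

By \eqref{free}, we have $3\cdot L-a\subset H$ and, as $2x=3x-x$, also $2\cdot P\subset H$. This gives
the first two bounds.

For the third, suppose that $Q\neq\emptyset$ and put
$$
q=\mu(Q),\quad z=\min Q,\quad w=3z-1,\quad X=3\cdot Q-1,\quad Y=A\cap[w,1].
$$
Then $a\leq z\leq w$, because $z\geq1/2$, and $w\in X\subset[w,1]$. Both $X$ and $1+X-Y$ lie in
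$3\cdot A-A$, so they avoid $A$. Lemma \ref{blocks} therefore applies with $B=A$ and $\lambda=3/7$,
and yields
\begin{equation}
\label{XY}
3q+\mu(Y)\leq\frac47(1-w).
\end{equation}
By hypothesis $\mu(Y)\geq\frac37(1-w)$, whence $1-w\geq21q$. On the other hand,
$$
q+\frac13-h=\mu(A\cap[z,1])\leq(w-z)+\mu(Y)=\frac13-\frac23(1-w)+\mu(Y).
$$
Using \eqref{XY} once more, we conclude that
$$
h\geq4q+\frac2{21}(1-w)\geq6q. \qedhere
$$
\end{proof}

The second lemma dispenses with the density hypothesis by passing to a running maximum. This device is
the classical one behind F.~Riesz's rising sun lemma; one-sided density conditions, with $1/2$ in place of
$3/7$, are also central to the recent work \cite{FGY} on product-free sets.

Given a non-empty compact set $A\subset[0,1]$ with least element $a$, we define the continuous function
$$
D(t)=7\mu(A\cap[0,t])-3t+a\qquad(t\geq0).
$$
The trivial bound $\mu(A\cap[0,t])\leq t-a$ for $t\geq a$ reads
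\begin{equation}
\label{trivial}
D(t)\leq4t-6a\qquad(t\geq a).
\end{equation}

\begin{lem}
\label{descent}
Suppose that $A$ is moreover 3-sum-free. If $s\geq a$ and $D(s)>0$, then there is an $s'$ such that
$$
a\leq s'\leq\frac{2s}9+\frac a3\quad\text{and}\quad D(s')\geq D(s)-a.
$$
\end{lem}

\begin{proof}
Let $t$ maximize $D$ on $[a,s]$, and put $s'=2t/9+a/3$. We have $D(t)\geq D(s)>0$, so $t>3a/2$ by
\eqref{trivial}. The choice of $t$ means in particular that
$$
\mu(A\cap[x,t])\geq\frac37(t-x)\quad\text{for all }x\in[a,t].
$$
As $A$ is closed, this forces $t\in A$. Lemma \ref{top}, applied to $(1/t)\cdot(A\cap[0,t])$, now gives
$\mu(A\cap[s',t])\leq t/3$. Hence
$$
D(t)-D(s')\leq\frac{7t}3-3(t-s')=a,
$$
and so $D(s')\geq D(s)-a$. Finally, if $s'<a$, then $D(s')=a-3s'=-2t/3$ and $D(t)\leq a-2t/3<0$, which
is false.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{secmain}

By the inner regularity of $\mu$, we may suppose that $A$ is compact and non-empty. Let $a=\min A$ and
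$$
\veps=7\mu(A)-3 .
$$
The theorem asserts that $\veps\leq8/177$. Since $8/177=32/708$, we may assume that $\veps>32/729$.

We have $D(1)=\veps+a>0$. Lemma \ref{descent} provides $t_1\geq a$ with
\begin{equation}
\label{t1}
t_1\leq\frac{2+3a}9,\qquad D(t_1)\geq\veps>0,
\end{equation}
and then $t_2\geq a$ with
\begin{equation}
\label{t2}
t_2\leq\frac{2t_1}9+\frac a3\leq\frac{4+33a}{81},\qquad D(t_2)\geq\veps-a.
\end{equation}
If we had $a<\veps$, the lemma would apply a third time and give $t_3\geq a$ with
$t_3\leq(8+309a)/729$ and $D(t_3)\geq\veps-2a$. By \eqref{trivial}, this would imply
$\veps\leq4(t_3-a)\leq32/729$, contrary to our assumption. Thus $a\geq\veps$, and \eqref{trivial} and
\eqref{t2} give
\begin{equation}
\label{chain}
6\veps\leq\veps+5a\leq4t_2\leq4\left(\frac{2t_1}9+\frac a3\right)\leq\frac{16+132a}{81}.
\end{equation}
In particular,
\begin{equation}
\label{end}
354\,\veps\leq81\,\veps+273\,a\leq16,
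\end{equation}
so that $\veps\leq8/177$. \qed

\section{The inverse result: proof of Theorem \ref{inverse}}

Let $A\subset[0,1]$ be a measurable 3-sum-free set of measure $77/177$, and put $S=177\cdot A$. We first
read off three facts about $S$ from the preceding section.

\begin{lem}
\label{limit}
One has $\inf S=8$, $\mu(S\cap[0,12])\geq4$ and $\mu(S\cap[0,42])\geq18$.
\end{lem}

\begin{proof}
Take a sequence of compact sets $K\subset A$ with $\mu(K)\to\mu(A)$ and $\min K\to\inf A$. Let $\veps$,
$a$, $t_1$, $t_2$ be the numbers attached to $K$ in Section \ref{secmain}. They are eventually all defined,
because $\veps\to8/177>32/729$. By \eqref{end}, we have $a\to8/177$, which is the first assertion.
Both ends of \eqref{chain} then tend to $48/177$, so $t_2\to12/177$ and $t_1\to42/177$. The lower bounds
on $D$ in \eqref{t2} and \eqref{t1} imply
$$
7\mu(A\cap[0,t_2])\geq3t_2+\veps-2a,\qquad 7\mu(A\cap[0,t_1])\geq3t_1+\veps-a.
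$$
The right-hand sides tend to $28/177$ and $126/177$, and the other two assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
As in the last step of \cite{PR}, we use the following remark: if $S$ has full measure in two open
intervals $I$ and $J$, then $S$ does not meet $3\cdot I-J$. Indeed, for $x\in3\cdot I-J$, the points
$z\in I$ with $3z-x\in J$ form a non-empty open interval. For almost all of them both $z$ and $3z-x$
belong to $S$, and therefore $x\notin S$.

By Lemma \ref{limit}, the set $S$ has full measure in $I=(8,12)$, so it avoids $3\cdot I-I=(12,28)$.
Since $\mu(S\cap[0,42])\geq18$, it must have full measure in $J=(28,42)$. It then avoids
$3\cdot J-J=(42,98)$ and $3\cdot J-I=(72,118)$. Altogether,
$$
S\subset T=[8,12]\cup[28,42]\cup[118,177].
$$

It remains to look at the end-points. We have
\begin{align*}
T+T&\subset[16,24]\cup[36,54]\cup[56,84]\cup[126,354],\\
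3\cdot T&=[24,36]\cup[84,126]\cup[354,531].
\end{align*}
Up to the order of $x$ and $y$, the solutions $(x,y,z)$ of $x+y=3z$ in $T$ are therefore
$$
(12,12,8),\quad(8,28,12),\quad(42,42,28),\quad(8,118,42),\quad(177,177,118).
$$
Hence a subset of $T$ is 3-sum-free if and only if it contains at most one end-point of each of the
three intervals and does not contain $\{8,42,118\}$. The maximal subsets of $T$ with this property are
the seven sets $177\cdot\Acal_i$, and $S$ lies in one of them.
\end{proof}

\end{document}
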